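\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\epsilon}
\newcommand{\td}{\tilde\partial}
\newcommand{\tD}{\tilde D}
\newcommand{\hP}{\hat\Phi}
\newcommand{\hD}{\hat D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the gluing theorem for Abelian Higgs vortex lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the critically coupled Abelian Higgs model on $\R^{1+3}$. Its static planar solutions with $N$ vortices form a Riemannian manifold $M_N$. In 2024, Geevechi proved that a wave map into $M_N$, stretched by a factor $1/\e$, approximates an exact solution for a time of order $1/\e$.

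We give a short proof of this theorem, with the same norms and rates. The ansatz is corrected once, by inverting two planar elliptic operators, and the perturbation is controlled by one energy inequality. The main step is to tilt the zero modes by a term of order $\e$. This removes the singular coupling between the zero modes and the longitudinal components of the gauge field. We also identify a normalization of the vortices at infinity that one of the estimates in the theorem requires.
\end{abstract}

\section{Abelian Higgs Model}

\subsection{Introduction}

The unknowns of the Abelian Higgs model are a Higgs field $\Phi:\R^{1+3}\to\C$ and a real one-form $A=A_\mu dx^\mu$. We use coordinates $(t,x_1,x_2,z)$, raise indices with the signature $(-,+,+,+)$, and sum over repeated indices. Put
\[
D_\mu=\partial_\mu-iA_\mu,\qquad F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu,\qquad (\xi,\eta)=\operatorname{Re}(\xi\bar\eta).
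\]
At the critical coupling $\lambda=1$ the equations are
\begin{equation}\label{AHM}
S_\Phi:=-D^\mu D_\mu\Phi+\tfrac12(|\Phi|^2-1)\Phi=0,\qquad
S_\nu:=-\partial^\mu F_{\mu\nu}-(i\Phi,D_\nu\Phi)=0.
\end{equation}
They are invariant under the gauge transformations $(\Phi,A)\mapsto(e^{i\chi}\Phi,A+d\chi)$.

The static planar solutions of finite energy were classified by Taubes and Jaffe \cite{Ta,JT}. Up to gauge, those of degree $N\ge1$ form a manifold $M_N\cong\C^N$. Manton \cite{Ma} proposed that slow solitons follow geodesics of such moduli spaces. For vortices in $\R^{1+2}$ this was proved by Stuart \cite{St} when $N=2$, and by Palvelev \cite{P2} for all $N$. In $\R^{1+3}$ the vortices become lines, and Geevechi \cite{G} proved that wave maps take the place of geodesics. Geevechi and Jerrard \cite{GJ} extended his argument to higher dimensions and to parabolic and near-critical equations. For minimizers near a minimal submanifold, an effective problem with values in the moduli space is derived in \cite{LO}.

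Our purpose is to give a simpler proof of the theorem of \cite{G}. We do not treat the extensions in \cite{GJ}. Both of those works build an approximate solution by an iteration, which requires further evolution equations for the coefficients of the zero modes and is carried out with exponential weights. Both then estimate the zero-mode part of the perturbation by bringing its forcing into divergence form. In \cite{G} this takes auxiliary elliptic problems on $\R^3$ and d'Alembert's formula. The proof below uses none of these steps. Their place is taken by the identity \eqref{tilt} and the energy inequality of Proposition \ref{energy}.

Several ingredients are taken from earlier work. The leading terms of the ansatz and the gauge condition for the perturbation are those of \cite{G}. The facts about vortices in Section \ref{static} are essentially known \cite{We,St,P1}; we quote Taubes's existence theorem and include short proofs of the rest. Correcting an eigenspace so that it decouples to higher order is a standard device of adiabatic perturbation theory \cite{Te}. Estimating time derivatives first, and then recovering the stiff terms from the equation, is familiar from singular limits \cite{BK,KM}. What we add is a way to apply these two devices here that closes the nonlinear problem after one correction of the ansatz.

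One point in the statement needs care. The estimates are not gauge invariant, so they refer to a choice of representatives of the points of $M_N$. We use Taubes's representatives with an explicit phase of size $(1+x_1^2+x_2^2)^{-1/2}$ removed. If this phase is kept, as in Chapter 1 of \cite{G}, the last estimate of the theorem is false unless the center of mass of the vortices is constant. Proposition \ref{taubesgauge} says exactly what holds in that gauge.

\subsubsection*{Organization of the paper}
Section \ref{static} describes the vortices. Section \ref{dyn} states and proves the main theorem. The appendix contains the two proofs that concern the choice of representatives.

\subsection{Static 2D Abelian Higgs Model}\label{static}

\subsubsection{Vortex configurations and their moduli space}

We identify $y=(x_1,x_2)$ with $x_1+ix_2$. For a planar configuration $U=(\phi,\alpha_1,\alpha_2)$, the static part $S^{\rm st}(U)$ of $(S_\Phi,S_1,S_2)$ is the $L^2$ gradient of
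\[
\frac12\int_{\R^2}|D_1\phi|^2+|D_2\phi|^2+F_{12}^2+\tfrac14(|\phi|^2-1)^2 .
\]
By Bogomolny's identity, the integrand differs by a divergence from $|\mathfrak b(U)|^2$, where
\[
\mathfrak b(U)=\big((D_1+iD_2)\phi,\ F_{12}+\tfrac12(|\phi|^2-1)\big).
\]

\begin{theorem}[{\cite{Ta}, \cite[Chapter III]{JT}}]\label{taubes}
For each monic polynomial $p(y)$ of degree $N\ge1$ there is exactly one smooth function $h>0$ such that $\Delta\log h^2=|p|^2h^2-1$ and $|p|h\to1$ at infinity. The convergence is exponentially fast, and
\[
U^T(p)=(\phi^T,\alpha^T)=(ph,\ \partial_2\log h,\ -\partial_1\log h)
\]
solves $\mathfrak b=0$.
\end{theorem}

The moduli space $M_N$ is the space of these polynomials, with their coefficients as coordinates. A tangent vector is a polynomial $\dot p$ of degree less than $N$. Let $s(p)$ be the coefficient of $y^{N-1}$, so that $-s(p)/N$ is the center of mass of the zeros. Our representatives are
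\begin{equation}\label{rep}
U(p)=(\phi,\alpha)(\cdot\,;p)=(e^{-i\sigma}\phi^T,\ \alpha^T-\nabla\sigma),\qquad
\sigma(y;p)=\im\frac{s(p)\,\bar y}{1+|y|^2}.
\end{equation}

\begin{proposition}\label{family}
The function $h$ is smooth in $(y,p)$. For each $p$, the field $U(p)$ and all its derivatives are bounded, and $1-|\phi|$, $\nabla\phi$, $\alpha$, $\nabla\alpha$ tend to zero at infinity. For any fixed $p_0$ and $k$, the map $p\mapsto U(p)-U(p_0)$ is smooth from $M_N$ to $H^k(\R^2)$.
\end{proposition}

This follows from the implicit function theorem; see the appendix.

\subsubsection{Zero modes and the Riemannian metric}

Let $\ip\cdot\cdot$ be the real inner product of $L^2(\R^2)$. At $U=U(p)$, the infinitesimal gauge action, its adjoint, and the linearization of $\mathfrak b$ are
\begin{gather*}
G\chi=(i\phi\chi,\nabla\chi),\qquad G^*(\eta,a)=(i\phi,\eta)-\dv a,\\
B(\eta,a)=\big((D_1+iD_2)\eta-i(a_1+ia_2)\phi,\ \curl a+(\phi,\eta)\big).
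\end{gather*}
Since $\mathfrak b(U)=0$, we have $BG=0$, and the linearization of $S^{\rm st}$ at $U$ is $B^*B$. Set
\[
K=G^*G=-\Delta+|\phi|^2,\qquad L=B^*B+GG^* .
\]
Explicitly (this is the planar case of the expansion \eqref{expand} below),
\begin{equation}\label{L}
L(\eta,a)=\begin{pmatrix}
-D_jD_j\eta+\frac12(3|\phi|^2-1)\eta+2ia_jD_j\phi\\[2pt]
\big(-\Delta a_j+|\phi|^2a_j-2(i\eta,D_j\phi)\big)_{j=1,2}
\end{pmatrix}.
\end{equation}
Both $K$ and $L$ are nonnegative and self-adjoint on $L^2$, with domain $H^2$. The elements of $\ker L=\ker B\cap\ker G^*$ are the \emph{zero modes}. Let $\Pi$ be the orthogonal projection onto them.

\begin{lemma}\label{ops}
\begin{enumerate}
\item[(a)] $K$ and $L+\Pi$ are isomorphisms $H^{k+2}\to H^k$ for all $k\ge0$.
\item[(b)] The map $n(\dot p)=(1-GK^{-1}G^*)\,dU(\dot p)$ is a bijection from $T_pM_N$ to $\ker L$.
\item[(c)] The inverses in (a) are smooth in $p$, and $\ker L$ has an orthonormal basis $n_1,\dots,n_{2N}$ that is smooth in $p$ with values in every $H^k$. The quadratic forms of $K$ and $L+\Pi$ are comparable to $\|\cdot\|_{H^1}^2$, uniformly for $p$ in compact sets.
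\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Proposition \ref{family}, $K$ and $L$ differ from $-\Delta+1$ by operators of order at most one whose coefficients vanish at infinity. Such operators are compact from $H^2$ to $L^2$. Hence $K$, $L$ and $L+\Pi$ are Fredholm of index zero. The operator $L+\Pi$ is injective by the definition of $\Pi$, and $K$ is injective because $G$ is. This proves the case $k=0$, and elliptic regularity gives the others.

(b) Differentiating $\mathfrak b(U(p))=0$ gives $B\,dU(\dot p)=0$. Thus $Bn(\dot p)=0$ and $G^*n(\dot p)=0$, so $n(\dot p)\in\ker L$.

Write $\phi=pm$, where $m=e^{-i\sigma}h$ has no zeros and $(D_1+iD_2)m=0$. Let $(\eta,a)\in\ker L$, and put $\mathbf a=a_1+ia_2$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. The pair $(\eta,a)$ is smooth, and the equations $B(\eta,a)=0$, $G^*(\eta,a)=0$ read
\[
2\bar\partial(\eta/m)=ip\,\mathbf a,\qquad 2\partial\mathbf a=-i\bar\phi\eta .
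\]
By Dolbeault's lemma there is a smooth $f_0$ on $\C$ with $2\bar\partial f_0=i\mathbf a$. Dividing the entire function $\eta/m-pf_0$ by $p$, we get
\[
\eta=m(r+pf),\qquad \deg r<N,\qquad f\in C^\infty,\qquad 2\bar\partial f=i\mathbf a .
\]
The polynomial $r$ is determined by $\eta$, because $r/p$ is smooth only if $r=0$. If $r=0$, then $\eta=\phi f$, so $f\in H^2$ and $\Delta f=2i\partial\mathbf a=|\phi|^2f$. Then $f=0$ by (a), and $(\eta,a)=0$. So the linear map $(\eta,a)\mapsto r$ is injective on $\ker L$. The first component of $n(\dot p)$ is $m\dot p$ plus a smooth multiple of $p$, so this map sends $n(\dot p)$ to $\dot p$. This proves (b).

(c) The operators $K$ and $L$ are smooth in $p$ by Proposition \ref{family}. Hence so are $K^{-1}$ and $n$. The Gram--Schmidt process gives the basis, so $\Pi$ and $(L+\Pi)^{-1}$ are smooth too. The forms control the $L^2$ norm, since the operators are nonnegative with locally uniformly bounded inverses. They then control the $H^1$ norm, since the principal part is $-\Delta$.
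\end{proof}

The metric on $M_N$ is $|\dot p|^2=\ip{n(\dot p)}{n(\dot p)}$. It is the metric of \cite{St,G}: the squared $L^2$ norm of a variation after it has been made orthogonal to the gauge orbit. A \emph{wave map} $q(\tau,\zeta)$ is a critical point of $\iint|\partial_\tau q|^2-|\partial_\zeta q|^2$ under compactly supported variations.

\section{Dynamics of vortex lines at the critical coupling}\label{dyn}

\subsection{Notation}

\begin{enumerate}
\item The slow variables are $\tau=\e t$ and $\zeta=\e z$, with $0<\e\le1$. We write $\td_0=\partial_\tau$, $\td_3=\partial_\zeta$ and $\Box=\partial_\tau^2-\partial_\zeta^2$. The symbol $\td^r$ is a derivative in $(\tau,\zeta)$ only. The index $j$ takes the values $1,2$, the indices $b,b'$ the values $0,3$, and the index $l$ the values $1,\dots,2N$.
\item For a function $X(\tau,y,\zeta)$ and a fixed $\tau$,
\[
\|X\|_k^2=\sum_{|r|\le k}\|\partial_{\tau,y,\zeta}^rX(\tau)\|^2_{L^2(dy\,d\zeta)} .
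\]
Time derivatives are included. For functions of $(\tau,\zeta)$ alone we use $L^2(d\zeta)$.
\item $C_b^\infty$ is the class of functions of $(\tau,y,\zeta)$ that are bounded together with all derivatives. $\cH$ is the class of functions that lie in $C([0,T];L^2(\R^3))$ together with all derivatives. It is an ideal in $C_b^\infty$. The symbol $O(\e^k)$ denotes $\e^k$ times a bounded family in $\cH$. For initial data it denotes $\e^k$ times a family bounded in every $H^m(dy\,d\zeta)$.
\item Constants implied by $\lesssim$ depend only on the wave map.
\end{enumerate}

\subsection{Main result}

\begin{theorem}\label{main}
Let $q:[0,T]\times\R\to M_N$ be a smooth wave map that is constant near $\zeta=+\infty$ and near $\zeta=-\infty$. There are $T_0,\e_0,M>0$ with the following property. For $0<\e\le\e_0$, the system \eqref{AHM} has a smooth solution $(\Phi,A)$ on $[0,T_0/\e)\times\R^3$ such that the difference
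\[
X^\e=(\Phi,A_1,A_2)(t,y,z)-U\big(y;q(\e t,\e z)\big)
\]
and the components $A_0,A_3$ satisfy, for every $t$,
\begin{align}
\|X^\e\|_{H^3}+\|\partial_tX^\e\|_{H^2}&\le M\e^{3/2},\label{est1}\\
\textstyle\sum_b\|A_b\|_{L^\infty}&\le M\e,\label{est2}\\
\textstyle\sum_b\big(\|\nabla A_b\|_{H^2}+\|\partial_tA_b\|_{H^2}\big)&\le M\e^{1/2}.\label{est3}
\end{align}
Here the norms and $\nabla$ refer to the variables $(y,z)\in\R^3$.
\end{theorem}

About the behavior of $q$ at infinity we use only that its image is relatively compact and that its derivatives of positive order lie in $C([0,T];L^2(\R))$.

The next statement, proved in the appendix, transfers the theorem to Taubes's representatives. Put $\sigma^\e=\sigma(y;q(\e t,\e z))$.

\begin{proposition}\label{taubesgauge}
Define $X^\e$ with $U^T$ in place of $U$.
\begin{enumerate}
\item[(a)] There is a solution that satisfies \eqref{est1} and \eqref{est2}, and satisfies \eqref{est3} with $A_b-\partial_b\sigma^\e$ in place of $A_b$. In particular, all three estimates hold unchanged if $s\circ q$ is constant on $[0,T_0)\times\R$.
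\item[(b)] If $s\circ q$ is not constant there, no solution satisfies \eqref{est1}--\eqref{est3}, for any $\e$ and $M$.
\end{enumerate}
\end{proposition}

\subsection{Sketch of the proof}

We first construct an approximate solution with error $O(\e^4)$. We then add a perturbation $\e^2w$ and fix the gauge. In the slow variables, $w$ solves
\[
\Box w+\e^{-2}\cM w+\e^{-1}Pw=f,\qquad \cM=L\oplus K\oplus K,
\]
where $f$ contains the error and the nonlinear terms, and has no negative power of $\e$. It is therefore enough to prove a linear estimate that is uniform in $\e$.

The energy controls $\e^{-1}w$ only in the directions orthogonal to the zero modes, so the dangerous term is $\e^{-1}Pn_l$. But $Pn_l$ has only $A_0$ and $A_3$ components, and on these $\cM$ is invertible. We can thus replace $n_l$ by a nearby field $e_l$ on which $\e^{-2}\cM+\e^{-1}P$ is bounded. Writing $w=c_le_l+v$, we obtain a wave equation for $c$ and a coercive equation for $v$. The usual energy method applies to this pair.

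From now on, $U$ and the operators of Section \ref{static} are evaluated at $p=q(\tau,\zeta)$, and the operators act in $y$. By Proposition \ref{family}, $U\in C_b^\infty$ and $\td_bU\in\cH$. By Lemma \ref{ops}, the operators $K^{-1}$, $(L+\Pi)^{-1}$ and all their slow derivatives are uniformly bounded from $H^k_y$ to $H^{k+2}_y$. In particular they preserve $\cH$.

\subsection{Approximate solutions for the Abelian Higgs Model}

Consider fields $W=(\Phi,A_1,A_2)$ and $A_b=\e\gamma_b$ that are functions of $(\tau,y,\zeta)$. Let $G_W$ be the operator $G$ with $\Phi$ in place of $\phi$, and put
\[
\tD_b=\td_b-i\gamma_b,\qquad \nabla_b(\eta,a)=(\tD_b\eta,\td_ba),\qquad V_b=\td_bW-G_W\gamma_b .
\]
Then $\e V_b=(D_b\Phi,F_{b1},F_{b2})$, and so
\begin{equation}\label{slow}
\begin{aligned}
(S_\Phi,S_1,S_2)&=S^{\rm st}(W)+\e^2(\nabla_0V_0-\nabla_3V_3),\\
S_b&=-\e\,G_W^*V_b-\e^3\,\td^{b'}(\td_{b'}\gamma_b-\td_b\gamma_{b'}).
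\end{aligned}
\end{equation}
At leading order we take $W=U$ and $\gamma_b=\beta_b:=K^{-1}G^*\td_bU\in\cH$. In what follows $\tD_b$, $\nabla_b$ and $V_b$ refer to this choice. Thus
\[
V_b=n(\td_bq),\qquad G^*V_b=0,\qquad \cT:=\nabla_0V_0-\nabla_3V_3\in\cH .
\]

\begin{lemma}\label{tension}
$G^*\cT=0$ and $\Pi\cT=0$.
\end{lemma}

\begin{proof}
For each $b$, without summation,
\[
0=\td_b(G^*V_b)=G^*\nabla_bV_b+(i\tD_b\phi,\tD_b\phi)=G^*\nabla_bV_b .
\]
This is the first identity. For the second, take a compactly supported variation of $q$ with parameter $\theta$. Define $\beta_\theta$, $\nabla_\theta$ and $V_\theta=n(\partial_\theta q)$ in the same way as for the index $b$. Then
\[
\nabla_\theta V_b-\nabla_bV_\theta=-G(\partial_\theta\beta_b-\td_b\beta_\theta),
\]
and the right side is orthogonal to $V_b$. The derivatives $\nabla_b,\nabla_\theta$ are compatible with $\ip\cdot\cdot$. Since $q$ is a wave map, at $\theta=0$ we have
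\[
0=\frac12\frac d{d\theta}\iint\ip{V_0}{V_0}-\ip{V_3}{V_3}
=\iint\ip{V_0}{\nabla_0V_\theta}-\ip{V_3}{\nabla_3V_\theta}
=-\iint\ip{\cT}{n(\partial_\theta q)} .
\]
The variation is arbitrary, so Lemma \ref{ops}(b) gives $\Pi\cT=0$.
\end{proof}

\begin{proposition}\label{approx}
There are $\psi,\beta_0',\beta_3'\in\cH$, independent of $\e$, such that the fields
\[
(\hP,\hat A_1,\hat A_2)=U+\e^2\psi,\qquad \hat A_b=\e\beta_b+\e^3\beta_b'
\]
have error $\hat S:=S[\hP,\hat A]=O(\e^4)$.
\end{proposition}

\begin{proof}
Let $\psi=-(L+\Pi)^{-1}\cT$. Since $\Pi\cT=0$, we have $\Pi\psi=0$ and $L\psi=-\cT$. Apply $G^*$. As $G^*B^*=0$, we get $KG^*\psi=-G^*\cT=0$. Hence $G^*\psi=0$ and $B^*B\psi=-\cT$.

Now insert $W=U+\e^2\psi$ and $\gamma_b=\beta_b+\e^2\beta_b'$ in \eqref{slow}. The results are polynomials in $\e$ with coefficients in $\cH$:
\[
(\hat S_\Phi,\hat S_1,\hat S_2)=\e^2(B^*B\psi+\cT)+O(\e^4),\qquad
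\hat S_b=\e^3(K\beta_b'+r_b)+O(\e^5),
\]
where $r_b\in\cH$ depends only on $U$, $\beta$ and $\psi$. Take $\beta_b'=-K^{-1}r_b$.
\end{proof}

\subsection{Perturbation of the approximate solution}

We look for an exact solution $\Phi=\hP+\eta$, $A_\mu=\hat A_\mu+a_\mu$, and write $u=(\eta,a_1,a_2,a_0,a_3)$.

\subsubsection{Gauge choice}

Following \cite{G}, put $g=\partial^\mu a_\mu-(i\hP,\eta)$ and replace \eqref{AHM} by
\begin{equation}\label{reduced}
S_\Phi=ig\Phi,\qquad S_\nu=\partial_\nu g .
\end{equation}
To choose the initial data, solve on each plane $\{\tau=0,\ \zeta=\text{const}\}$ the equation
\[
(-\Delta_y+|\hP|^2)\chi=\hat S_0 .
\]
The operator is $K+O(\e^2)$, so for small $\e$ it has a uniformly bounded inverse $L^2_y\to H^2_y$. Differentiating the equation in $(y,\zeta)$ gives $\chi=O(\e^4)$. We prescribe
\begin{equation}\label{data}
u=0,\qquad \partial_tu=(i\hP\chi,\partial_1\chi,\partial_2\chi,0,0)=O(\e^4)\qquad\text{at }t=0 .
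\end{equation}

\begin{lemma}\label{gauge}
A smooth solution of \eqref{reduced}, \eqref{data} solves \eqref{AHM}.
\end{lemma}

\begin{proof}
All smooth fields satisfy $\partial^\nu S_\nu=-(i\Phi,D^\nu D_\nu\Phi)=(i\Phi,S_\Phi)$. Hence \eqref{reduced} implies $\partial^\nu\partial_\nu g=|\Phi|^2g$. At $t=0$ we have $g=0$ and
\[
\partial_tg=S_0=\hat S_0+\Delta_y\chi-|\hP|^2\chi=0 .
\]
By uniqueness for linear wave equations, $g=0$.
\end{proof}

\subsubsection{Rewriting the equations}

Let $\hD_\mu=\partial_\mu-i\hat A_\mu$. We use the identities
\begin{gather*}
D^\mu D_\mu\Phi=\hD^\mu\hD_\mu\Phi-2ia^\mu\hD_\mu\Phi-i(\partial^\mu a_\mu)\Phi-a^\mu a_\mu\Phi,\\
(\hP,\eta)+i(i\hP,\eta)=\overline{\hP}\eta,\qquad
\partial_\nu(i\hP,\eta)=(i\hP,\hD_\nu\eta)-(i\eta,\hD_\nu\hP).
\end{gather*}
They turn \eqref{reduced} into the semilinear wave system
\begin{equation}\label{expand}
\begin{aligned}
-\hD^\mu\hD_\mu\eta+\tfrac12(3|\hP|^2-1)\eta+2ia^\mu\hD_\mu\hP+\mathcal N_\Phi&=-\hat S_\Phi,\\
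-\partial^\mu\partial_\mu a_\nu+|\hP|^2a_\nu-2(i\eta,\hD_\nu\hP)+\mathcal N_\nu&=-\hat S_\nu,
\end{aligned}
\end{equation}
where
\begin{align*}
\mathcal N_\Phi&=2ia^\mu\hD_\mu\eta+\big(a^\mu a_\mu+\tfrac12|\eta|^2\big)(\hP+\eta)+\overline{\hP}\eta^2,\\
\mathcal N_\nu&=\big(2(\hP,\eta)+|\eta|^2\big)a_\nu-(i\eta,\hD_\nu\eta).
\end{align*}
Set $u=\e^2w(\tau,y,\zeta)$ and divide by $\e^4$. We have $(\hP,\hat A_1,\hat A_2)=U+O(\e^2)$ and $\hD_b=\e\tD_b+O(\e^3)$. Comparing with \eqref{L}, we obtain
\begin{equation}\label{w}
\Box w+\e^{-2}\cM w+\e^{-1}Pw=f,
\end{equation}
where $\cM=L\oplus K\oplus K$ and
\begin{equation}\label{P}
P(\eta,a_1,a_2,a_0,a_3)=\big(2ia^b\tD_b\phi,\ 0,\ 0,\ -2(i\eta,\tD_0\phi),\ -2(i\eta,\tD_3\phi)\big).
\end{equation}
The right side $f$ is the sum of $-\e^{-4}\hat S=O(1)$ and of monomials of the types
\[
w,\qquad \partial w,\qquad w^2,\qquad w\,\partial w,\qquad w^3
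\]
in the real components of $w$. Here $\partial$ is a first derivative in $(\tau,y,\zeta)$, and the coefficients are bounded in $C_b^\infty$ uniformly in $\e$. The embeddings $H^2(\R^3)\subset L^\infty$ and $H^1(\R^3)\subset L^4$ give $\|XZ\|_k\lesssim\|X\|_2\|Z\|_k$ for $k=1,2$. Therefore
\begin{equation}\label{f}
\|f\|_k\lesssim(1+\|w\|_2)^2(1+\|w\|_{k+1}),\qquad k=1,2 .
\end{equation}

\subsubsection{Some quantities and estimates}

Extend the zero modes $n_l$, and the projection $\Pi$, by zero in the components $a_0,a_3$. Let
\[
\Lambda=\cM+\Pi=(L+\Pi)\oplus K\oplus K .
\]
This operator is invertible and coercive by Lemma \ref{ops}. Define the \emph{tilted zero modes} $e_l$ by
\[
e_l=n_l-\e m_l,\qquad m_l=\Lambda^{-1}Pn_l .
\]
By \eqref{P}, the field $Pn_l$ has only $a_0,a_3$ components. The same is then true of $m_l$, so $\Pi m_l=0$ and $\cM m_l=Pn_l$. Consequently
\begin{equation}\label{tilt}
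\ip{e_l}{n_{l'}}=\delta_{ll'},\qquad (\e^{-2}\cM+\e^{-1}P)\,e_l=-Pm_l .
\end{equation}
The fields $n_l,m_l,e_l$ and all their derivatives are bounded in $L^2_y$, uniformly in $\tau,\zeta,\e$.

Decompose
\[
w=c_le_l+v,\qquad c_l(\tau,\zeta)=\ip w{n_l},\qquad \Pi v=0 .
\]
For $k=1,2$ define
\begin{align*}
\cE(c,v)&=\int_\R\Big(|c|^2+|c_\tau|^2+|c_\zeta|^2+\ip{v_\tau}{v_\tau}+\ip{v_\zeta}{v_\zeta}+\e^{-2}\ip{\Lambda v}v\Big)d\zeta,\\
Q_k&=\|f\|_{k-1}^2+\sum_{|r|\le k}\cE(\td^rc,\td^rv).
\end{align*}

\begin{proposition}\label{energy}
Suppose that $w$ and $f$ are of class $\cH$ on some time interval and satisfy \eqref{w}. Then, for $k=1,2$,
\begin{gather}
\frac{dQ_k}{d\tau}\lesssim Q_k+\|f\|_k^2,\label{Qgrowth}\\
\|w\|_{k+1}^2\lesssim Q_k,\qquad \|\nabla_y^3w\|_0^2\lesssim Q_1+\e^4Q_2 .\label{Qcontrol}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: the equations for $c$ and $v$.} By \eqref{tilt} and $\cM v=\Lambda v$, equation \eqref{w} reads
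\[
(\Box c_l)e_l+\Box v+\e^{-2}\Lambda v=\tilde f:=f-\e^{-1}Pv+c_lPm_l-[\Box,e_l]c_l .
\]
The term $[\Box,e_l]c_l=\Box(c_le_l)-(\Box c_l)e_l$ contains at most one derivative of $c$. Take the inner product with $n_l$, and use $\ip{\Lambda v}{n_l}=0$ and $\Box\ip v{n_l}=0$. This gives
\begin{align}
\Box c_l&=R_l:=\ip{\tilde f}{n_l}+2\ip{v_\tau}{\partial_\tau n_l}-2\ip{v_\zeta}{\partial_\zeta n_l}+\ip v{\Box n_l},\label{ceq}\\
\Box v+\e^{-2}\Lambda v&=R:=\tilde f-R_le_l .\label{veq}
\end{align}
Thus $R_l$ and $R$ are linear in $f$, $c$, $\td c$, $\td v$ and $\e^{-1}v$, with coefficients that are smooth and bounded uniformly in $\e$. By the coercivity of $\Lambda$,
\begin{equation}\label{coer}
\|c\|_{k+1}+\sum_{|r|\le k+1}\|\td^rv\|_0+\e^{-1}\sum_{|r|\le k}\big(\|\td^rv\|_0+\|\nabla_y\td^rv\|_0\big)\lesssim Q_k^{1/2}.
\end{equation}
It follows that
\begin{equation}\label{R}
\sum_l\|R_l\|_k+\sum_{|r|\le k}\|\td^rR\|_0\lesssim Q_k^{1/2}+\|f\|_k,\qquad
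\|R\|_{k-1}+\|\Box v\|_{k-1}\lesssim Q_k^{1/2}.
\end{equation}
For the second bound, note that $\|\cdot\|_{k-1}$ involves at most one $y$-derivative, and that $\|f\|_{k-1}^2$ is part of $Q_k$.

\emph{Step 2: an elliptic bound.} By \eqref{veq}, $\e^{-2}v=\Lambda^{-1}(R-\Box v)$. Hence \eqref{R} and the mapping properties of $\Lambda^{-1}$ give
\begin{equation}\label{ell}
\e^{-2}\sum_{|r|\le2}\|\partial_y^rv\|_{k-1}\lesssim Q_k^{1/2}.
\end{equation}
A derivative of $v$ of order at most $k+1$ is controlled by \eqref{coer} if it contains at most one $y$-derivative, and by \eqref{ell} otherwise. Also $\|c_le_l\|_{k+1}\lesssim\|c\|_{k+1}$ and $\|\nabla_y^3(c_le_l)\|_0\lesssim\|c\|_0$. This proves \eqref{Qcontrol}.

\emph{Step 3: the energy inequality.} The operator $\partial_\tau\Lambda$ is uniformly bounded from $H^1_y$ to $L^2_y$. So, for any pair $(c,v)$,
\begin{align*}
\frac d{d\tau}\cE(c,v)&=\int_\R\Big(2(\Box c+c)\cdot c_\tau+2\ip{\Box v+\e^{-2}\Lambda v}{v_\tau}+\e^{-2}\ip{(\partial_\tau\Lambda)v}v\Big)d\zeta\\
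&\lesssim\cE(c,v)+\|\Box c\|_0^2+\|\Box v+\e^{-2}\Lambda v\|_0^2 .
\end{align*}
Apply this to $(\td^rc,\td^rv)$ for $|r|\le k$. By \eqref{ceq} and \eqref{veq},
\[
\Box\td^rc_l=\td^rR_l,\qquad(\Box+\e^{-2}\Lambda)\td^rv=\td^rR-\e^{-2}[\td^r,\Lambda]v .
\]
The commutator contains at most $k-1$ slow derivatives and one $y$-derivative of $v$. Thus $\e^{-2}\|[\td^r,\Lambda]v\|_0\lesssim Q_k^{1/2}$ by \eqref{ell}. The other terms are bounded in \eqref{R}. Finally, $\frac d{d\tau}\|f\|_{k-1}^2\lesssim\|f\|_k^2$. Summing gives \eqref{Qgrowth}.
\end{proof}

\subsection{Proof of the main theorem}

We use the standard local existence theorem for semilinear wave systems (see \cite[Chapter 16]{Tay}), in the following form. Consider $\partial^\mu\partial_\mu u=\mathcal F(t,x,u,\partial u)$ on a strip in $\R^{1+3}$, where $\mathcal F$ is a polynomial in $(u,\partial u)$ with coefficients in $C_b^\infty$ and constant term in $\cH$. For data in $\bigcap_mH^m$ there is a local solution of class $\cH$. It can be continued as long as $\|u\|_{H^3}+\|\partial_tu\|_{H^2}$ stays bounded.

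For each fixed small $\e$, this applies to \eqref{expand} with the data \eqref{data}. On the interval of existence put
\[
Y=1+Q_1+\e^2Q_2 .
\]

\emph{The initial value of $Y$.} At $\tau=0$ we have $w=0$ and $w_\tau=\e^{-3}\partial_tu=O(\e)$. Equation \eqref{w} gives $w_{\tau\tau}=f=O(1)$, and hence $f_\tau=O(1)$. Differentiating \eqref{w} once gives $\partial_\tau^3w=O(\e^{-1})$. Thus $\partial_\tau^iw=O(\e^{2-i})$ for $0\le i\le3$, and the same bounds hold for $c$ and $v$. Therefore $Q_k(0)\lesssim\e^{2-2k}$, and $Y(0)\le Y_0$ with $Y_0$ independent of $\e$.

\emph{The growth of $Y$.} By \eqref{Qcontrol},
\begin{equation}\label{wY}
\|w\|_2^2+\e^2\|w\|_3^2+\|\nabla_y^3w\|_0^2\lesssim Y .
\end{equation}
By \eqref{f}, it follows that $\|f\|_1^2+\e^2\|f\|_2^2\lesssim Y^3$. So \eqref{Qgrowth} yields
\[
\frac{dY}{d\tau}\le C_1Y^3
\]
with $C_1$ independent of $\e$. Hence $Y\le2Y_0$ for $\tau\le T_0:=\min\{T,(4C_1Y_0^2)^{-1}\}$, as long as the solution exists. By \eqref{wY} and the continuation criterion, it exists for $0\le t<T_0/\e$. It solves \eqref{AHM} by Lemma \ref{gauge}.

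\emph{The estimates.} We have $dz=\e^{-1}d\zeta$, and each derivative in $t$ or $z$ produces a factor $\e$. So a function $Z(\tau,y,\zeta)$, regarded as a function of $(t,y,z)$, satisfies
\[
\|Z\|_{H^3}+\|\partial_tZ\|_{H^2}\lesssim\e^{-1/2}\big(\|Z\|_2+\e\|Z\|_3+\|\nabla_y^3Z\|_0\big),\qquad \|Z\|_{L^\infty}\lesssim\|Z\|_2 .
\]
The sum in parentheses is bounded uniformly for $Z=w$, by \eqref{wY}, and for $Z=\psi,\beta_b,\beta_b'$, which lie in $\cH$. Write $w=(w_\Phi,w_1,w_2,w_0,w_3)$. Since
\[
X^\e=\e^2\big(\psi+(w_\Phi,w_1,w_2)\big),\qquad A_b=\e\big(\beta_b+\e w_b+\e^2\beta_b'\big),
\]
the estimates \eqref{est1}--\eqref{est3} follow. \qed

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{family}]
The first half of the argument is Palvelev's \cite{P1}. Put $\rho=(1+|p|^2)^{-1}$ and write $h^2=\rho e^\omega$. The equation in Theorem \ref{taubes} becomes
\begin{equation}\label{omega}
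-\Delta\omega+(1-\rho)(e^\omega-1)-\rho+4|p'|^2\rho^2=0 .
\end{equation}
The functions $\rho$ and $|p'|^2\rho^2$, with all their derivatives in $(y,p)$, are $O(|y|^{-2})$ at infinity, locally uniformly in $p$. By Theorem \ref{taubes}, $\omega$ is smooth and $O(|y|^{-2})$. Elliptic regularity in \eqref{omega} then gives $\omega\in H^k$ for all $k$.

The left side of \eqref{omega} is a smooth map $H^{k+2}\times M_N\to H^k$. Its derivative in $\omega$ at the solution is $-\Delta+|p|^2h^2$. This is an injective compact perturbation of $-\Delta+1$, so it is invertible. By the implicit function theorem and the uniqueness in Theorem \ref{taubes}, the map $p\mapsto\omega$ is smooth into every $H^k$.

With $\nabla^\perp=(\partial_2,-\partial_1)$ we have $\phi=e^{\omega/2}\phi_*$ and $\alpha=\frac12\nabla^\perp\omega+\alpha_*$, where
\[
\phi_*=e^{-i\sigma}p\rho^{1/2},\qquad\alpha_*=\tfrac12\nabla^\perp\log\rho-\nabla\sigma
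\]
are explicit and smooth in $(y,p)$. For large $|y|$ we have $\log(p/y^N)=s/y+O(|y|^{-2})$ and $\sigma=\im(s/y)+O(|y|^{-3})$. Therefore
\[
\phi_*=(y/|y|)^N+O(|y|^{-2}),\qquad\alpha_*=-N\nabla^\perp\log|y|+O(|y|^{-2}).
\]
All derivatives of the remainders in $(y,p)$ obey the same bound, locally uniformly in $p$. The leading terms do not depend on $p$, and $|y|^{-2}$ is square integrable at infinity. The proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{taubesgauge}]
(a) Apply the gauge transformation with phase $\sigma^\e$ to the solution of Theorem \ref{main}. It multiplies the first component of $X^\e$ by $e^{i\sigma^\e}$, leaves the other two unchanged, and adds $\partial_b\sigma^\e$ to $A_b$. All derivatives of $\sigma^\e$ are bounded and $|\partial_b\sigma^\e|\lesssim\e$. This proves (a), after enlarging $M$.

(b) Suppose that a solution satisfies \eqref{est1}--\eqref{est3} with $U^T$ in place of $U$. Write $\equiv$ for equality modulo $L^\infty_tL^2(\R^3)$. The $z$-derivative of the equation $S_3=0$ is
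\[
\partial_t(\partial_zF_{03})-\partial_z\partial_jF_{j3}=(i\Phi,\partial_z^2\Phi)-\partial_z(|\Phi|^2A_3).
\]
The three estimates, Proposition \ref{family} and $\dv\alpha^T=0$ give
\[
\partial_zF_{03}\equiv0,\qquad\partial_z\partial_jF_{j3}\equiv0,\qquad\partial_z(|\Phi|^2A_3)\equiv0 .
\]
Since $\phi^T=e^{i\sigma^\e}\phi$, they also give
\[
(i\Phi,\partial_z^2\Phi)\equiv(i\phi^T,\partial_z^2\phi^T)=\partial_z\big((i\phi,\partial_z\phi)+|\phi|^2\partial_z\sigma^\e\big)\equiv\partial_z^2\sigma^\e .
\]
Hence $\int\vartheta(t)\,\partial_z^2\sigma^\e\,dt\in L^2(\R^3)$ for every real $\vartheta\in C_c^\infty(0,T_0/\e)$. But for $\kappa\in\C$, the function $\im\big(\kappa\bar y/(1+|y|^2)\big)$ lies in $L^2(\R^2)$ only if $\kappa=0$. So $\partial_\zeta^2(s\circ q)=0$ on $[0,T_0)\times\R$. As $q$ is constant near $\zeta=+\infty$, the function $s\circ q$ is constant there.
\end{proof}

Case (b) does occur. An example is the wave map $q=y-Z(\zeta-\tau)$ into $M_1$, for any nonzero $Z\in C_c^\infty(\R;\C)$. The obstruction concerns only square integrability in $y$, so it does not affect the sup-norm estimates of \cite[Theorem 1]{GJ}.

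\end{document}
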